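\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fus}{\mathcal{F}\!us}
\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\DBun}{\mathcal{D}\!i\!f\!\!f\mathcal{B}un}
\newcommand{\seg}[1]{\langle #1\rangle}
\newcommand{\rev}[1]{\overline{#1}}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title{Fusion Maps and Diffeological Bundles:\\ Regression without Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

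\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Waldorf's theorem that holonomy identifies abelian principal bundles with connection over a connected diffeological space with fusion maps on its thin loop space. The bundle belonging to a fusion map is a product as a set, and its plots are defined by the requirement that they possess a connection 1-form. The bundle axioms and the uniqueness of the bundle are then formal, and the existence of enough plots follows from Taylor's formula. We also deduce the versions for flat bundles and for bundles without connection.

\medskip\noindent{\footnotesize\textbf{Keywords}: connection, diffeological space, fusion map, holonomy, loop space\\
\textbf{MSC}: Primary 53C29, Secondary 58A40}
\end{abstract}

\tableofcontents

\section{Introduction and Results}

This article is about recovering a bundle with connection from its holonomy. The base is a diffeological space $X$, and the structure group is an arbitrary abelian Lie group $A$, with Lie algebra $\fa$. In this situation holonomy is a function on the space $\lt X$ of thin homotopy classes of free loops. A smooth function $f\colon\lt X\to A$ is called a \emph{fusion map} if
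\begin{equation}\label{eq:fusion}
f(\rev{\gamma_2}\star\gamma_1)\cdot f(\rev{\gamma_3}\star\gamma_2)=f(\rev{\gamma_3}\star\gamma_1)
\end{equation}
for any three paths $\gamma_1,\gamma_2,\gamma_3$ between the same two points. This notion is due to Waldorf \cite{Wal}, who attributes the idea to Stolz and Teichner. We write $\Fus(\lt X,A)$ for the group of fusion maps, and $\mathrm{h}_0\DBun^\nabla_A(X)$ for the group of principal $A$-bundles with connection over $X$, taken up to isomorphism. Our purpose is a new proof of the main theorem of \cite{Wal}.

\begin{thmA}
For every connected diffeological space $X$ and every abelian Lie group $A$, holonomy is a group isomorphism
\[
\mathrm{h}_0\DBun^\nabla_A(X)\longrightarrow \Fus(\lt X,A).
\]
\end{thmA}

As in \cite{Wal}, this map is called \emph{transgression} and its inverse \emph{regression}. They are constructed in Sections \ref{sec:trans} and \ref{sec:reg}, respectively, and the proof is completed in Section \ref{sec:proof}. In Section \ref{sec:further} we deduce the three other results announced in the introduction of \cite{Wal}.

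\begin{corA}
Under Theorem A, the flat bundles correspond exactly to the locally constant fusion maps.
\end{corA}

Let $h\Fus(\lt X,A)$ be the group of fusion maps modulo homotopy through fusion maps.

\begin{thmB}
For a connected smooth manifold $M$, the group $\mathrm{h}_0\Bun_A(M)$ of isomorphism classes of principal $A$-bundles is isomorphic to $h\Fus(\lt M,A)$.
\end{thmB}

\begin{thmC}
The isomorphism of Theorem B sends a bundle to the class of the holonomy of any connection on it. Thus, Theorems A and B intertwine forgetting the connection with the projection $\Fus(\lt M,A)\to h\Fus(\lt M,A)$.
\end{thmC}

Reconstruction from holonomy was announced by Kobayashi \cite{Kob}. For manifolds and arbitrary Lie groups it was proved by Barrett \cite{Bar}, whose argument was simplified by Caetano and Picken \cite{CP}. Functorial versions are due to Schreiber and Waldorf \cite{SW} and, with a more direct proof, to Collier, Lerman and Wolbert \cite{CLW}. Recently, Mann \cite{Man} has treated diffeological spaces and diffeological groups. His connections are rules for lifting paths, so that the passage to a 1-form, which Theorem A requires, is not part of his result.

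The common pattern of \cite{Bar,CP,CLW,Man,Wal} is to build the total space as a quotient of a space of based paths times the group, and afterwards to construct a connection on it. For Theorem A, this is done in \cite{Wal} with three tools: the diffeological groupoid of thin homotopy classes of paths, descent for bundles with and without connection, and an extension to diffeological spaces of the equivalence between smooth functors and 1-forms from \cite{SW}.

Our proof needs none of these tools, and does not even put a diffeology on a space of paths. We extend $f$ to a multiplicative function $F$ on paths, with no attempt to make $F$ smooth. The total space is the \emph{set} $X\times A$. A map $(c,a)\colon U\to X\times A$, with $c$ a plot of $X$, is declared to be a plot if there is a 1-form $\alpha$ on $U$ such that
\[
F(c\circ\beta)\cdot a(\beta(1))\cdot a(\beta(0))^{-1}=\exp\int_\beta\alpha
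\]
for all paths $\beta$ in $U$. This single definition does three jobs. The forms $\alpha$ \emph{are} the connection, and their compatibility is automatic. The holonomy can be read off to be $f$. Finally, the plots of any other bundle with holonomy $f$ satisfy the same equation, which gives uniqueness. The only analytic step is to show that plots of $X$ lift (Lemma \ref{lem:key}).

We have not found this description of the bundle in the literature, but several ingredients are known. Reference paths and the radial gauge are used in \cite{Bar,CP}. Passing from $f$ to $F$ is analogous to extending a differential character to a cochain \cite{CS}. Obtaining a 1-form by differentiating a function of paths at the constant paths is the idea of Freed \cite[Proposition B.1]{Fre} and of \cite[Proposition 4.7]{SW}; we prove the instance that we need.

Apart from calculus, the proof of Theorem A uses two textbook facts: smooth principal bundles over $\R^n$ are trivial, and closed 1-forms on $\R^n$ are exact. From \cite{Wal} we take only definitions. The diffeological vocabulary is collected in Appendix \ref{sec:app}.

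\section{Paths and Loops in Diffeological Spaces}

In this section we recall the right hand side of Theorem A, and extend fusion maps from loops to paths.

\subsection{Thin Homotopies}

A \emph{curve} in $X$ is a smooth map $\R\to X$. A \emph{path} is a curve that is constant on $(-\infty,\epsilon)$ and on $(1-\epsilon,\infty)$ for some $\epsilon>0$; in other words, we extend paths with sitting instants from $[0,1]$ to $\R$. We write $\gamma_2\star\gamma_1$ for the path that runs at double speed through $\gamma_1$ and then through $\gamma_2$, and $\rev\gamma(t):=\gamma(1-t)$. The space $X$ is \emph{connected} if any two points are joined by a path. We leave aside the trivial case that $X$ is empty.

Fix a path $\varphi\colon\R\to[0,1]$ from $0$ to $1$. For $u,v\in\R^n$, a curve $\gamma$, and $s,t\in\R$ we define the paths
\[
\seg{u,v}(r):=u+\varphi(r)(v-u)\qquad\text{and}\qquad\gamma_s^t:=\gamma\circ\seg{s,t}.
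\]

A \emph{loop} is a 1-periodic curve. A closed path is regarded as a loop by extending it periodically from $[0,1]$. A family $(\tau_u)_{u\in U}$ of loops is \emph{smooth} if $(u,t)\mapsto\tau_u(t)$ is a plot of $X$; these families are the plots of the loop space $LX$. A \emph{thin homotopy} from $\tau_0$ to $\tau_1$ is a smooth family $(\tau_s)_{s\in\R}$, constant for $s<\epsilon$ and for $s>1-\epsilon$, such that $(s,t)\mapsto\tau_s(t)$ is locally of the form $c\circ g$, with $c$ a plot and $g$ a smooth map of rank at most one. The quotient of $LX$ by thin homotopy is $\lt X$. Hence, a smooth map on $\lt X$ is a thin homotopy invariant function of loops that is smooth on smooth families.

\begin{lemma}\label{lem:thin}
Let $f$ be a map on $\lt X$.
\begin{enumerate}
\item[(a)] If $\tau$ is a loop and $\eta\colon\R\to\R$ is smooth with $\eta(t+1)=\eta(t)+1$, then $f(\tau\circ\eta)=f(\tau)$. In particular, $f(\tau_0^1)=f(\tau)$.
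\item[(b)] Let $\gamma$ be a curve, and let $\eta,\eta'$ be paths in $\R$ with the same end points. In a closed concatenation of one or more paths, a factor $\gamma\circ\eta$ can be replaced by $\gamma\circ\eta'$ without changing the value of $f$.
\item[(c)] Likewise, one can move brackets, permute the factors cyclically, and cancel $\kappa\star\rev\kappa$ for any path $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), replace $\eta$ by $(1-\varphi(s))\eta+\varphi(s)\eta'$, where $\eta'=\mathrm{id}$ in case (a). The resulting homotopy of loops factors locally through a curve, and so is thin. Note that in (b) it is constant near the points where two factors meet.

For (c), let $\gamma_1,\dots,\gamma_m$ be composable, and let $\gamma$ be a curve that runs through $\gamma_i$ on $[i-1,i]$. Thanks to the sitting instants, $\gamma_i=\gamma\circ\eta_i$ for a path $\eta_i$ in $\R$ from $i-1$ to $i$. Every bracketing is therefore of the form $\gamma\circ\eta$ with $\eta$ a path from $0$ to $m$, and (b) applies. In the same way, (b) turns $\kappa\star\rev\kappa$ into a constant path, and absorbs a constant factor into its neighbor. Finally, the loops $\gamma_2\star\gamma_1$ and $\gamma_1\star\gamma_2$ differ by the rotation $t\mapsto t+\frac12$, to which (a) applies.
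\end{proof}

\subsection{Fusion Maps}\label{sec:fusion}

From now on $X$ is connected. We fix a point $x\in X$ and choose, for every $y\in X$, a path $\kappa_y$ from $x$ to $y$. No regularity in $y$ is required. Given a fusion map $f$ and a path $\gamma$ from $y$ to $z$, we put
\[
F(\gamma):=f(\rev{\kappa_z}\star\gamma\star\kappa_y).
\]

\begin{lemma}\label{lem:F}
The function $F$ has the following properties.
\begin{enumerate}
\item[(a)] $F(\gamma_2\star\gamma_1)=F(\gamma_2)F(\gamma_1)$. In particular, $F=1$ on constant paths.
\item[(b)] $F(\gamma_s^u)=F(\gamma_t^u)F(\gamma_s^t)$ for every curve $\gamma$ and all $s,t,u\in\R$. If $\gamma$ is a path, then $F(\gamma_0^1)=F(\gamma)$.
\item[(c)] $F(\gamma)=f(\gamma)$ if $\gamma$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma_1$ runs from $w$ to $y$ and $\gamma_2$ from $y$ to $z$, then (a) is the identity \eqref{eq:fusion} for the three paths $\gamma_1\star\kappa_w$, $\kappa_y$ and $\rev{\gamma_2}\star\kappa_z$. Part (b) follows from (a) and Lemma \ref{lem:thin} (b). Part (c) follows from Lemma \ref{lem:thin} (c).
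\end{proof}

\section{Diffeological Principal Bundles with Connection}

We recall the left hand side of Theorem A, writing out the definitions of \cite{Wal} in terms of plots.

\begin{definition}
A \emph{principal $A$-bundle} over $X$ is a subduction $\pi\colon P\to X$ with a smooth, fibre-preserving right action of $A$ that is free and transitive on each fibre, such that the map $\delta\colon P\times_XP\to A$ defined by $p\cdot\delta(p,p')=p'$ is smooth. A \emph{connection} is a 1-form $\omega\in\Omega^1(P,\fa)$ with
\begin{equation}\label{eq:con}
(pb)^*\omega=p^*\omega+\dlog b
\end{equation}
for all plots $p\colon U\to P$ and all smooth maps $b\colon U\to A$.
\end{definition}

Isomorphisms are equivariant diffeomorphisms over $X$ that preserve the connections. The group law on isomorphism classes is given by the quotient $P_1\otimes P_2$ of $P_1\times_XP_2$ by the relation $(p_1a,p_2)\sim(p_1,p_2a)$. Its plots are locally of the form $p_1\otimes p_2$, and its connection assigns to such a plot the form $p_1^*\omega_1+p_2^*\omega_2$. By \eqref{eq:con} this is well-defined.

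A plot $p$ of $P$ is called a \emph{lift} of $\pi\circ p$. It is \emph{horizontal} if $p^*\omega=0$.

\begin{lemma}\label{lem:lift}
Every plot $c\colon\R^n\to X$ has a lift $p$. If $p^*\omega$ is closed, for instance if $n=1$, then $c$ has a horizontal lift.
\end{lemma}

\begin{proof}
There are local lifts $p_i$, and the maps $\delta(p_i,p_j)$ are the transition functions of an ordinary principal bundle over $\R^n$. This bundle is trivial, so there are smooth maps $b_i$ such that the $p_ib_i$ agree on overlaps. They glue to a lift $p$. If $p^*\omega=\dd g$, then $p\cdot\exp(-g)$ is horizontal by \eqref{eq:con}.
\end{proof}

Acting with a constant, we can prescribe the initial point of a horizontal lift. By \eqref{eq:con}, a horizontal lift of a path $\gamma$ is constant on every interval on which $\gamma$ is constant, and so is again a path.

The \emph{holonomy} around a loop $\tau$ is
\begin{equation}\label{eq:hol}
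\Hol_\omega(\tau):=\delta(p(1),p(0))\cdot\exp\int_0^1p^*\omega,
\end{equation}
where $p$ is any lift of $\tau$ near $[0,1]$. Replacing $p$ by $pb$ divides the first factor by $b(1)b(0)^{-1}$ and multiplies the second by the same element, so the choice of $p$ is immaterial. For horizontal $p$ we get $p(1)\cdot\Hol_\omega(\tau)=p(0)$, which is the convention of \cite{Wal}.

\section{Regression}\label{sec:reg}

Let $f$ be a fusion map, and let $F$ be its extension from Section \ref{sec:fusion}. We turn the set $P_f:=X\times A$, with its projection to $X$ and its obvious action of $A$, into a principal bundle with connection.

\subsection{The Plots}

Consider a map $p=(c,a)\colon U\to P_f$, where $c$ is a plot of $X$ and $a\colon U\to A$ is \emph{any} map. For a path $\beta$ in $U$ we put
\[
W_p(\beta):=F(c\circ\beta)\cdot a(\beta(1))\cdot a(\beta(0))^{-1}.
\]
By Lemma \ref{lem:F}, $W_p$ equals $1$ on constant paths, and
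\begin{equation}\label{eq:cut}
W_p(\beta_s^u)=W_p(\beta_t^u)\,W_p(\beta_s^t),\qquad W_p(\beta_0^1)=W_p(\beta).
\end{equation}

\begin{definition}\label{def:plot}
The map $p$ is a \emph{plot} of $P_f$ if there is a 1-form $\omega_p\in\Omega^1(U,\fa)$ such that
\begin{equation}\label{eq:plot}
W_p(\beta)=\exp\int_\beta\omega_p\qquad\text{for all paths $\beta$ in $U$.}
\end{equation}
\end{definition}

The form $\omega_p$ is unique, since its value on a vector $v$ at $u$ must be the derivative of $W_p(\seg{u,u+sv})$ at $s=0$.

\begin{lemma}\label{lem:key}
Every plot $c\colon\R^n\to X$ is the first component of a plot of $P_f$.
\end{lemma}

\begin{proof}
Put $a(u):=F(c\circ\seg{u,0})$ and $W:=W_{(c,a)}$. By Lemma \ref{lem:F} we have $a(u)^{-1}=F(c\circ\seg{0,u})$, and hence
\[
W(\beta)=f\Big(c\circ\big(\seg{\beta(1),0}\star\beta\star\seg{0,\beta(0)}\big)\Big).
\]
Suppose that $\beta(r)=B(w,\varphi(r))$ for a smooth map $B\colon\R^k\times\R\to\R^n$. Then the loops on the right form a smooth family in $w$, because the sitting instants of all three factors are those of $\varphi$. Thus $W(\beta)$ depends smoothly on $w$. All families of paths below are of this kind.

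In particular, $(u,v)\mapsto W(\seg{u,u+v})$ is smooth, and equal to $1$ for $v=0$. Its derivative in $v$ at $v=0$ is a smooth 1-form $\alpha\in\Omega^1(\R^n,\fa)$:
\[
\alpha_u(v):=\frac{\dd}{\dd s}\Big|_{0}W(\seg{u,u+sv}).
\]
To verify \eqref{eq:plot} for $\alpha$, fix a path $\beta$ and a time $t$. By Taylor's formula, $\beta(t+h)=\beta(t)+h\beta'(t)+h^2\rho(h)$ with $\rho$ smooth. The smooth function
\[
K(s,e):=W\Big(r\mapsto\beta(t)+s\varphi(r)\beta'(t)+e\,\varphi(r)^2\rho(s\varphi(r))\Big)
\]
satisfies
\[
K(s,s^2)=W(\beta_t^{t+s})\qquad\text{and}\qquad K(s,0)=W(\seg{\beta(t),\beta(t)+s\beta'(t)}).
\]
By the chain rule these have the same derivative at $s=0$, namely $\alpha_{\beta(t)}(\beta'(t))$. Now consider the smooth function $b(t):=W(\beta_0^t)$. By \eqref{eq:cut} we have $b(t+s)=b(t)W(\beta_t^{t+s})$ for all $s$ and $t$, and so $\dlog b=\beta^*\alpha$. Since $b(0)=1$, it follows that $W(\beta)=b(1)=\exp\int_\beta\alpha$.
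\end{proof}

\subsection{Reconstruction of the Bundle and its Connection}

\begin{proposition}\label{prop:bundle}
With the plots of Definition \ref{def:plot}, $P_f$ is a principal $A$-bundle over $X$, and $\omega_f:=\{\omega_p\}$ is a connection on it.
\end{proposition}

\begin{proof}
A constant map is a plot with $\omega_p=0$. If $p$ is a plot and $g$ is smooth, then $W_{p\circ g}(\beta)=W_p(g\circ\beta)$, so $p\circ g$ is a plot with $\omega_{p\circ g}=g^*\omega_p$. Suppose that $p=(c,a)$ restricts to a plot on each set of an open cover. Then $c$ is a plot, and the local forms glue by uniqueness. Any path $\beta$ can be cut into finitely many pieces $\beta_{t_{j-1}}^{t_j}$, each lying in one set of the cover, and by \eqref{eq:cut} the equations \eqref{eq:plot} for the pieces multiply to the one for $\beta$. Thus we have a diffeology, and $\omega_f$ is a 1-form.

The projection is smooth by definition. It is a subduction by Lemma \ref{lem:key}, since open balls are diffeomorphic to $\R^n$.

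For a plot $p$ and any map $b\colon U\to A$ we have
\[
W_{pb}(\beta)=W_p(\beta)\cdot b(\beta(1))\cdot b(\beta(0))^{-1}.
\]
If $b$ is smooth, this shows that $pb$ is a plot with $\omega_{pb}=\omega_p+\dlog b$. So the action is smooth and \eqref{eq:con} holds. Conversely, if $pb$ is a plot, it shows that
\[
b(v)=b(u)\cdot\exp\int_{\seg{u,v}}(\omega_{pb}-\omega_p)
\]
for $v$ near $u$, so that $b$ is smooth. This is the smoothness of $\delta$.
\end{proof}

\section{Transgression}\label{sec:trans}

Next we check that the map in Theorem A is defined.

\begin{proposition}\label{prop:trans}
The holonomy of a principal $A$-bundle with connection $(P,\omega)$ is a fusion map. It is invariant under isomorphisms and takes tensor products to products.
\end{proposition}

\begin{proof}
The last sentence is immediate from \eqref{eq:hol}. A smooth family of loops parameterized by $\R^k$ has a lift $p\colon\R^k\times\R\to P$ by Lemma \ref{lem:lift}, so \eqref{eq:hol} also shows that $\Hol_\omega$ is smooth on smooth families.

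Let $(\tau_s)$ be a thin homotopy, with lift $p\colon\R^2\to P$. Locally $\pi\circ p=c\circ g$, where $g$ has rank at most one and $c$ has a lift $q$. There $p=(q\circ g)b$ with $b$ smooth, and so $\dd(p^*\omega)=g^*\dd(q^*\omega)=0$. By Lemma \ref{lem:lift} we may therefore take $p$ to be horizontal. Then $p(s,1)\cdot\Hol_\omega(\tau_s)=p(s,0)$. As $p(\cdot,0)$ and $p(\cdot,1)$ are both horizontal, \eqref{eq:con} shows that $\Hol_\omega(\tau_s)$ is constant in $s$.

Finally, lift $\gamma_1,\gamma_2,\gamma_3$ to horizontal paths $p_1,p_2,p_3$ with a common initial point $p_0$, and put $\delta_{ij}:=\delta(p_i(1),p_j(1))$. The path $\rev{p_j\delta_{ji}}\star p_i$ is a horizontal lift of $\rev{\gamma_j}\star\gamma_i$ from $p_0$ to $p_0\delta_{ji}$. Hence $\Hol_\omega(\rev{\gamma_j}\star\gamma_i)=\delta_{ij}$, and \eqref{eq:fusion} reads $\delta_{12}\delta_{23}=\delta_{13}$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

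By Proposition \ref{prop:trans}, transgression is a homomorphism. Given a fusion map $f$, we show that $(P_f,\omega_f)$ has holonomy $f$, and that it is the only such bundle up to isomorphism.

\emph{Existence.} Let $p=(\tau,a)$ be a lift of a loop $\tau$ to $P_f$. Then $\delta(p(1),p(0))=a(0)a(1)^{-1}$. Using \eqref{eq:plot} for $\beta=\varphi$, and then Lemmata \ref{lem:F} (c) and \ref{lem:thin} (a), we find
\[
\Hol_{\omega_f}(\tau)=a(0)a(1)^{-1}\,W_p(\varphi)=F(\tau_0^1)=f(\tau).
\]

\emph{Uniqueness.} Let $(Q,\omega)$ have holonomy $f$. Choose $q_0\in Q$ over $x$, and let $k_y$ be a horizontal lift of $\kappa_y$ starting at $q_0$. Then
\[
\Psi\colon P_f\to Q,\qquad(y,a)\mapsto k_y(1)\,a
\]
is an equivariant bijection over $X$. Let $q\colon U\to Q$ be a plot, and write $\Psi^{-1}\circ q=(c,a)$. Let $\beta$ be a path in $U$ from $u$ to $v$, and put $y:=c(u)$ and $z:=c(v)$. The closed path $\rev{\kappa_z}\star(c\circ\beta)\star\kappa_y$ has the lift
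\[
\rev{k_z\,a(v)}\star(q\circ\beta)\star k_y\,a(u),
\]
which runs from $q_0a(u)$ to $q_0a(v)$, and whose outer factors are horizontal. So \eqref{eq:hol} gives
\[
F(c\circ\beta)=a(u)\,a(v)^{-1}\exp\int_\beta q^*\omega.
\]
This is precisely \eqref{eq:plot}: the map $\Psi^{-1}\circ q$ is a plot, and its form is $q^*\omega$. Hence $\Psi^{-1}$ is smooth and preserves the connections. Since $Q\to X$ is a subduction and $P_f$ is principal, every plot of $P_f$ is locally of the form $(\Psi^{-1}\circ q)b$, with $q$ a plot and $b$ smooth. Its image under $\Psi$ is the plot $qb$. Thus $\Psi$ is smooth as well, and is an isomorphism. \qed

\section{Flat Bundles and Bundles without Connection}\label{sec:further}

A connection is \emph{flat} if $\dd\omega=0$. A map on $\lt X$ is \emph{locally constant} if it is constant along every path in $\lt X$.

\begin{proof}[Proof of Corollary A]
If $\omega$ is flat, every $p^*\omega$ is closed. The argument for thin homotopies in Proposition \ref{prop:trans} then applies to all smooth families $(\tau_s)_{s\in\R}$. A path in $\lt X$ lifts locally to such families, so $\Hol_\omega$ is constant along it.

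Conversely, let $\Hol_\omega$ be locally constant. For a plot $p\colon\R^n\to P$ and a loop $\tau$ in $\R^n$, put $I(s):=\int_{s\tau}p^*\omega$. By \eqref{eq:hol}, $\exp I(s)$ is the holonomy around $\pi\circ p\circ(s\tau)$, and so is independent of $s$. Since $I(0)=0$ and the kernel of $\exp$ is discrete, $I(1)=0$. As $\tau$ was arbitrary, $p^*\omega$ is closed.
\end{proof}

Over a manifold $M$, a diffeological principal bundle has local sections $\sigma$, and the maps $(y,a)\mapsto\sigma(y)a$ are local trivializations because $\delta$ is smooth. So it is an ordinary principal bundle, and a partition of unity provides a connection. Two fusion maps $f_0,f_1$ are \emph{homotopic} if they are joined by a family $(f_s)_{s\in\R}$ of fusion maps, constant for $s<\epsilon$ and for $s>1-\epsilon$, such that $f_s(\tau)$ is smooth in $(s,\tau)$.

\begin{proof}[Proof of Theorems B and C]
Let $(P_0,\omega_0)$ and $(P_1,\omega_1)$ have holonomies $f_0$ and $f_1$. By Theorem A and the existence of connections, it suffices to show that $P_0\cong P_1$ as bundles if and only if $f_0$ and $f_1$ are homotopic.

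If $P_0=P_1$, the holonomies of the connections $\omega_0+\varphi(s)(\omega_1-\omega_0)$ form a homotopy, by \eqref{eq:hol}. Conversely, given a homotopy $(f_s)$, put
\[
g(\tau):=\int_0^1\dlog\big(s\mapsto f_s(\tau)\big)\in\fa.
\]
This is a fusion map with values in the additive Lie group $\fa$, and $f_1=f_0\exp g$. By Theorem A, $g$ is the holonomy of a connection on a principal $\fa$-bundle over $M$. The fibres of that bundle are affine spaces, so a partition of unity gives a global section. Pulling back the connection along it, we obtain $\alpha\in\Omega^1(M,\fa)$ with $g(\tau)=\int_\tau\alpha$. Now $\omega_0+\pi^*\alpha$ is a connection on $P_0$ with holonomy $f_1$, and Theorem A gives $P_0\cong P_1$.
\end{proof}

\appendix

\section{Diffeological Spaces and Differential Forms}\label{sec:app}

We list the standard notions used above; see \cite{IZ} for a full account. A \emph{diffeology} on a set $X$ singles out certain maps $U\to X$, defined on open subsets of the spaces $\R^n$ and called \emph{plots}. Constant maps must be plots, precomposing a plot with a smooth map must give a plot, and a map that is locally a plot must be a plot. A map between diffeological spaces is \emph{smooth} if it sends plots to plots. A smooth map is a \emph{subduction} if every plot of its target lifts locally to a plot of its source. The plots of a manifold are the smooth maps into it. Those of a product or a subset are detected in the factors or in the ambient space, and those of a quotient are the maps that lift locally to plots.

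A \emph{differential form} $\omega$ on $X$ assigns to each plot $c\colon U\to X$ an ordinary form $c^*\omega$ on $U$, such that $(c\circ g)^*\omega=g^*(c^*\omega)$ for all smooth $g$. Its exterior derivative is taken plot by plot.

For a smooth map $b\colon U\to A$, the form $\dlog b\in\Omega^1(U,\fa)$ is the pullback of the Maurer--Cartan form. Since $A$ is abelian, this form is closed, $\dlog(bb')=\dlog b+\dlog b'$ and $\dlog(\exp g)=\dd g$. Moreover,
\[
\exp\int_\beta\dlog b=b(\beta(1))\,b(\beta(0))^{-1}
\]
for every path $\beta$ in $U$.

\begin{thebibliography}{CLW16}

\bibitem[Bar91]{Bar} J.~W. Barrett, Holonomy and path structures in general relativity and Yang--Mills theory, \emph{Internat. J. Theoret. Phys.} 30 (1991), 1171--1215.

\bibitem[CP94]{CP} A.~Caetano and R.~F. Picken, An axiomatic definition of holonomy, \emph{Internat. J. Math.} 5 (1994), 835--848.

\bibitem[CS85]{CS} J.~Cheeger and J.~Simons, Differential characters and geometric invariants, in \emph{Geometry and Topology}, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

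\bibitem[CLW16]{CLW} B.~Collier, E.~Lerman and S.~Wolbert, Parallel transport on principal bundles over stacks, \emph{J. Geom. Phys.} 107 (2016), 187--213. arXiv:1509.05000.

\bibitem[Fre95]{Fre} D.~S. Freed, Classical Chern--Simons theory, Part 1, \emph{Adv. Math.} 113 (1995), 237--303. arXiv:hep-th/9206021.

\bibitem[IZ13]{IZ} P.~Iglesias-Zemmour, \emph{Diffeology}, Math. Surveys Monogr. 185, Amer. Math. Soc., 2013.

\bibitem[Kob54]{Kob} S.~Kobayashi, La connexion des vari\'et\'es fibr\'ees I, II, \emph{C. R. Acad. Sci. Paris} 238 (1954).

\bibitem[Man26]{Man} D.~Mann, A diffeological construction of Singer's universal connection, preprint, 2026. arXiv:2605.07730.

\bibitem[SW09]{SW} U.~Schreiber and K.~Waldorf, Parallel transport and functors, \emph{J. Homotopy Relat. Struct.} 4 (2009), 187--244. arXiv:0705.0452.

\bibitem[Wal12]{Wal} K.~Waldorf, Transgression to loop spaces and its inverse, I: Diffeological bundles and fusion maps, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 53 (2012), 162--210. arXiv:0911.3212.

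\end{thebibliography}

\end{document}
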